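\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\res}{\mathit{res}}
\newcommand{\spc}{\mathit{sp}}
\newcommand{\RES}{\textsc{Res}}
\newcommand{\AVOID}{\textsc{Avoid}}
\newcommand{\PSAT}{\textsc{PadSat}}
\newcommand{\Ptime}{\textsc{P}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Node}{\mathsf{Node}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\ini}{\mathit{ini}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\ZN}{\mathbb{Z}_N}

\title{No Complexity Dichotomy for the Resilience of Conjunctive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

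\begin{abstract}
The resilience of a Boolean query on a database is the least number of facts whose deletion makes the query false. For each conjunctive query without self-joins, the associated decision problem is either in \Ptime{} or \NP-complete, and this dichotomy has been conjectured to extend to all conjunctive queries. We refute the conjecture. Unless $\Ptime=\NP$, there is a single conjunctive query, without constants, inequalities or exogenous relations, whose resilience problem under set semantics is neither in \Ptime{} nor \NP-hard. Under the same assumption, neither the tractable nor the \NP-hard queries are recursively enumerable. The proof adapts the tight budgets used in cost-based query answering: when every available deletion is already accounted for, a choice between facts remains only where the data is functional.
\end{abstract}

\section{Introduction}

How many facts must be deleted from a database to make a query false? This number is called the \emph{resilience} of the query \citep{FGIM15}, and it occurs in several areas of data management. It is the source side-effect of deleting a tuple from a view \citep{BKT02}, it underlies the responsibility of a fact for an answer \citep{MGMS10}, and it is the distance to a cardinality repair when the query describes a forbidden pattern \citep{LB07}. Every Boolean conjunctive query (CQ) $q$ gives rise to its own decision problem $\RES(q)$, which belongs to \NP. The main open question about resilience is to classify these problems.

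\citet{FGIM15} proved that $\RES(q)$ is in \Ptime{} or \NP-complete whenever no relation occurs twice in $q$, and gave a decidable criterion that separates the two cases. Self-joins have resisted classification. \citet{FGIM20} settled certain queries over relations of arity at most two and proposed finite gadgets, called independent join paths, as the general source of hardness. \citet{MG23} proved that such gadgets imply \NP-completeness, and conjectured that every CQ without one is tractable. This would give a dichotomy for all CQs. The same gap is known in database repairing, where cardinality repairs have been classified for functional dependencies \citep{LKR20} but not for denial constraints or equality-generating dependencies \citep{CGKLT21}.

In this paper, we show that no such dichotomy exists unless $\Ptime=\NP$. Our starting point is the cost-based semantics of \citet{BBJ24}, who charge an interpretation for the statements it violates and evaluate queries over the cheapest interpretations. In their lower bounds, a budget that just covers an unavoidable cost closes a predicate. We use a budget of this kind to make a relation \emph{functional}, which a CQ cannot express. Functionality is only obtained for facts that involve a real choice. We therefore make every Boolean variable of the encoded problem carry its own functional structure, and let variables interact only after their structures have been compared and found to be large.

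Our main theorem turns any counter machine $M$ into a CQ $q_M$ such that $\RES(q_M)$ is polynomial-time equivalent to satisfiability with padding. A formula with $k$ variables is padded to length $\spc_M(k)$, the largest counter value that $M$ reaches on input $k$. Table~\ref{tab:results} lists the behaviours obtained by varying $M$. It follows that there are \NP-intermediate resilience problems and that tractability is undecidable. All results concern the standard setting, in which databases are sets and every fact can be deleted at cost one.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:budgets} introduces an auxiliary problem that captures the choices left by a tight budget. Section~\ref{sec:query} relates this problem to the resilience of one CQ, and Section~\ref{sec:patterns} relates it to padded satisfiability. The consequences are drawn in Section~\ref{sec:consequences}. Sections~\ref{sec:related} and~\ref{sec:conclusion} cover related work and open questions. A diagonalization argument of a standard kind is proved in the appendix.

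\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Growth of $\spc_M(k)$ & Complexity of $\RES(q_M)$ & Assumption\\
\midrule
polynomial & \NP-complete & none\\
$k^{\Theta(H(k))}$, $H$ as in the appendix & not in \Ptime, not \NP-hard & $\Ptime\neq\NP$\\
$2^{\Theta(k^{1/d})}$, $d\geq 2$ & time $2^{O(\log^d n)}$, not $2^{o(\log^d n)}$ & ETH\\
infinite for almost all $k$ & in \Ptime & none\\
\bottomrule
\end{tabular}
\caption{Resilience problems of single conjunctive queries obtained from Theorem~\ref{thm:main}. Here $n$ is the size of the database, and ETH is needed only for the lower bound.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Databases and Queries}
A \emph{database} is a finite set of facts $S(a_1,\dots,a_m)$. A \emph{CQ} is an existentially quantified conjunction of relational atoms, and we omit the quantifiers. A \emph{match} of $q$ in $D$ is a map $\mu$ from variables to elements that sends every atom to a fact of $D$. We say that $\mu$ \emph{uses} these facts, and write $D\models q$ if a match exists.

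\paragraph{Resilience}
A \emph{contingency set} for $q$ in $D$ is a set $\Gamma\subseteq D$ with $D\setminus\Gamma\not\models q$. The least size of such a set is $\res(q,D)$. For a fixed $q$, the problem $\RES(q)$ asks, given $D$ and an integer $b$, whether $\res(q,D)\leq b$.

\paragraph{Counter Machines}
A \emph{counter machine} $M$ has finitely many states and $r$ counters holding natural numbers. Every state except the halting state has exactly one instruction. An instruction either increments a counter and moves to a given state, or tests a counter and moves to one of two states, decrementing the counter if it is positive. On input $k\geq 1$, the first counter starts at $k$ and the others at $0$. If this run halts, $\spc_M(k)$ is the largest counter value in it, so $\spc_M(k)\geq k$. Otherwise $\spc_M(k)=\infty$.

The problem $\PSAT_M$ takes as input integers $k,n\geq 1$ in unary and a 3-CNF $\psi$ over the variables $X_0,\dots,X_{k-1}$, where a clause may repeat a literal. It asks whether $\spc_M(k)\leq n$ and $\psi$ is satisfiable. The first condition can be tested in polynomial time, since $M$ has polynomially many configurations with counters at most $n$.

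\paragraph{Reductions}
We write $\leq_m$ and $\leq_T$ for polynomial-time many-one and Turing reducibility. A problem in \NP{} is \emph{\NP-intermediate} if it is not in \Ptime{} and not \NP-hard, even under $\leq_T$. The exponential time hypothesis (ETH) implies that satisfiability of 3-CNFs with $k$ variables cannot be decided in time $2^{o(k)}$ \citep{IP01}.

\section{Choices under a Tight Budget}\label{sec:budgets}

We begin with the effect on which the construction rests.

\begin{example}\label{ex:running}
Let $q=C(x)\wedge R^+(x,y)\wedge R^-(x,y)$, and let $D$ consist of
\[
C(1),\ R^+(1,a),\ R^-(1,a),\qquad
C(2),\ R^+(2,a),\ R^-(2,a),\ R^+(2,b),\ R^-(2,b).
\]
Each value of $x$ requires one deletion, so $\res(q,D)=2$ and a budget of $2$ leaves nothing to spare. For $x=1$, the deletion can be spent on $R^+(1,a)$ or on $R^-(1,a)$, which amounts to choosing a truth value. For $x=2$, it must be spent on $C(2)$. Thus a truth value can be chosen at $x$ only if $x$ determines $y$. This relies on set semantics: if $C(2)$ had multiplicity two, there would be choices at $x=2$ as well.
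\end{example}

The next two definitions describe such choices abstractly.

\begin{definition}
Consider a schema with two \emph{signed} relations $R^+$ and $R^-$ of arity $\ell+1$, and any number of other relations. A \emph{pattern set} is a nonempty finite set $\Phi=\{\varphi_1,\dots,\varphi_s\}$ of CQs over this schema, each with at most three signed atoms. Patterns may mention one constant $c$.
\end{definition}

A \emph{cell} of a database $I$ is a tuple $(\kappa,e)$, with $\kappa$ of length $\ell$, such that $R^+(\kappa,e)$ or $R^-(\kappa,e)$ is in $I$. Its \emph{key} is $\kappa$, and it is \emph{double} if both facts are in $I$. For an element or variable $a$, we write $\bar a$ for the tuple $(a,\dots,a)$ of length $\ell$.

\begin{definition}
An \emph{instance} is a pair $(I,F)$ where $I$ is a database in which $(\bar c,c)$ is a double cell, and $F$ is a set of keys different from $\bar c$, each of which is the key of exactly one double cell. The double cells with a key in $F$ are called \emph{free}. A \emph{resolution} is obtained from $I$ by deleting exactly one of the two facts of every free cell. It \emph{avoids} a set of patterns if it satisfies none of them.
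\end{definition}

The cell $(\bar c,c)$ is a technical convenience for Section~\ref{sec:query}. Note that a key can have any number of cells that are not free.

\begin{example}[Ex.~\ref{ex:running} cont'd]
Let $I$ contain the signed facts of $D$ and the double cell $(c,c)$, and let $F=\{1\}$. Consider the pattern $S(x)\wedge R^+(x,y)$. If we add $S(1)$ to $I$, the pattern is avoided by deleting $R^+(1,a)$. If we add $S(2)$, no resolution avoids it.
\end{example}

\paragraph{Relationship With Cost-Based Semantics}
If every fact has weight $1$ and the constraint $\neg q$ has weight $\infty$, then $\res(q,D)$ is the optimal cost in the sense of \citet{BBJ24}. They analyse a budget by distributing it over the possible violations, and Lemma~\ref{lem:budget} below is an argument of this form. They also call a query certain if it holds in all interpretations of optimal cost. Resolutions play the role of these interpretations here, and $\Phi$ cannot be avoided exactly when the union of its patterns is certain. We will arrange that certainty raises the resilience by exactly one.

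\paragraph{Decision Problems}
For a fixed pattern set $\Phi$, the problem $\AVOID(\Phi)$ asks whether a given instance has a resolution that avoids $\Phi$. A single pattern is always easy to handle.

\begin{lemma}\label{lem:single}
If $\Phi$ consists of one pattern, then $\AVOID(\Phi)$ is in \Ptime.
\end{lemma}
\begin{proof}
Take one Boolean variable per free cell, true when its $R^+$-fact is kept. Each match of the pattern in $I$ yields a clause stating that one of the facts it uses is deleted. Negative literals come from $R^+$-atoms and positive literals from $R^-$-atoms. As there are at most three signed atoms, one of the signs occurs at most once. So all clauses are Horn or all are dual Horn.
\end{proof}

Our main result is obtained by composing Theorems~\ref{thm:res-upper}--\ref{thm:avoid-lower} below, with $q_M=q_{\Phi_M}$.

\begin{theorem}\label{thm:main}
From a counter machine $M$ one can compute a CQ $q_M$ without constants such that
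\[
\PSAT_M\ \leq_m\ \RES(q_M)\ \leq_T\ \PSAT_M .
\]
\end{theorem}

\section{Complexity of Resilience}\label{sec:query}

Fix a pattern set $\Phi=\{\varphi_1,\dots,\varphi_s\}$. We construct a CQ $q_\Phi$ whose resilience problem is equivalent to $\AVOID(\Phi)$. A single conjunction has to enforce all patterns separately, and no database should be able to switch off just some of them. We achieve this by evaluating the patterns on several databases arranged in a cycle.

Let $N>2^{s+1}$ be a prime. For a tuple $\omega=(\omega_0,\dots,\omega_{N-1})$ and $i\in\ZN$, let $\omega^{(i)}=(\omega_i,\omega_{i+1},\dots,\omega_{i-1})$. The \emph{orbit} $\{\omega^{(i)}\mid i\in\ZN\}$ has size $1$ or $N$. The positions $2^1,\dots,2^s\in\ZN$ are \emph{narrow} and all others are \emph{wide}. We set
\[
P_{2^j}=\{j\}\ \text{ for }1\leq j\leq s,\qquad P_i=\{1,\dots,s\}\ \text{ for wide } i .
\]
The differences $2^j-2^{j'}$ with $j\neq j'$ are distinct integers of absolute value below $2^s$, so they are distinct modulo $N$.

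Every relation receives $1+N+\ell$ additional leading columns, called the \emph{label} and separated from the others by a semicolon. We use variables $g$ and $y$, an $N$-tuple of variables $\vec h$ and an $\ell$-tuple of variables $\vec x$, and put
\[
\lambda_i=(g,\vec h^{(i)},\vec x)\ \text{ for } i\in\ZN,\qquad \lambda_*=(g,\vec h,\bar g).
\]
Let $\varphi_j[\lambda_i]$ be a copy of $\varphi_j$ with new variables, in which $c$ is replaced by $g$ and every atom has label $\lambda_i$.

\begin{definition}
The query $q_\Phi$ is
\begin{multline*}
R^+(\lambda_*;\vec x,y)\wedge R^-(\lambda_*;\vec x,y)\ \wedge\\
\bigwedge_{i\in\ZN}\Big(R^+(\lambda_i;\vec x,g)\wedge R^-(\lambda_i;\vec x,g)\wedge\bigwedge_{j\in P_i}\varphi_j[\lambda_i]\Big).
\end{multline*}
Its first two atoms are the \emph{choice atoms}, and the atoms $R^\pm(\lambda_i;\vec x,g)$ are the \emph{cap atoms}.
\end{definition}

\subsection{Upper Bound}

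The \emph{block} of a database determined by an element $a$ and an orbit $\Omega$ consists of the facts whose label has the form $(a,\omega,\kappa)$ with $\omega\in\Omega$. Blocks partition the database and every match stays within one block. Hence resilience is the sum of the resiliences of the blocks.

Let $D$ be a single block, determined by $a$ and $\Omega$. The \emph{class} of a match $\mu$ is the tuple $\mu(\vec x)$, and $\mu$ is \emph{central} if its class is $\bar a$. We use the following notation, where $\omega\in\Omega$.
\begin{itemize}
\item $B$ is the set of classes of non-central matches.
\item $I_\omega$ consists of the facts with label $(a,\omega,\bar a)$, with the label removed. In $I_\omega$ we read the constant $c$ as $a$.
\item $F_\omega$ is the set of $\kappa\in B$ such that all matches of class $\kappa$ send $\vec h$ to $\omega$ and agree on $y$.
\end{itemize}
A map $K$ from $\Omega$ to subsets of $\{1,\dots,s\}$ is \emph{blocking} if for every $\omega\in\Omega$ there is $i\in\ZN$ with $K(\omega^{(i)})\cap P_i\neq\emptyset$.

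\begin{lemma}\label{lem:budget}
We have $|B|\leq\res(q_\Phi,D)\leq|B|+1$. Moreover:
\begin{enumerate}
\item If $(\bar a,a)$ fails to be a double cell of some $I_\omega$, then $\res(q_\Phi,D)=|B|$.
\item Otherwise every $(I_\omega,F_\omega)$ is an instance, and $\res(q_\Phi,D)=|B|$ iff these instances have resolutions $J_\omega$ for which $K(\omega)=\{j\mid J_\omega\not\models\varphi_j\}$ is blocking.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\kappa\in B$, let $U_\kappa$ be the set of facts used by matches of class $\kappa$. Such a fact either has a label ending in $\kappa$, or is the image of a choice atom, in which case its label ends in $\bar a$ and its key is $\kappa$. The sets $U_\kappa$ are therefore pairwise disjoint, and $\res(q_\Phi,D)\geq|B|$.

The cap atoms range over all rotations of $\vec h$. So for every $\omega\in\Omega$, every match of class $\kappa$ uses the facts $R^\pm(a,\omega,\kappa;\kappa,a)$. Each class, including the central one, can thus be destroyed by one deletion, and $\res(q_\Phi,D)\leq|B|+1$. In case~1 there is no central match, and $|B|$ deletions suffice.

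Now consider case~2. The variable $y$ occurs only in the choice atoms. If $\kappa\in F_\omega$, then $\kappa$ is the key of exactly one double cell of $I_\omega$, since a second one would give a match with another value of $y$. So $(I_\omega,F_\omega)$ is an instance.

A contingency set of size $|B|$ consists of one fact from each $U_\kappa$, and this fact is used by all matches of class $\kappa$. It affects central matches only if its label ends in $\bar a$. It is then the image of a choice atom under every match of class $\kappa$. This is possible exactly when $\kappa$ belongs to some $F_\omega$, and the eligible facts are the two facts of the free cell with key $\kappa$. For such $\kappa$, deleting one of these two facts is at least as good as deleting a fact whose label ends in $\kappa$. For every other $\kappa\in B$, we may delete the image of a cap atom. Hence $\res(q_\Phi,D)=|B|$ iff some resolutions $J_\omega$ leave no central match.

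Resolutions keep both facts of the cell $(\bar a,a)$. These facts satisfy the cap atoms and the choice atoms of a central match. The copies of the patterns share only label variables. So a central match sending $\vec h$ to $\omega$ survives iff $J_{\omega^{(i)}}\models\varphi_j$ for all $i\in\ZN$ and $j\in P_i$. No central match survives iff $K$ is blocking.
\end{proof}

The next lemma shows that one never needs to avoid a proper subset of $\Phi$ with more than one element. Call $K$ \emph{simple} if each of its values is $\{1,\dots,s\}$ or has at most one element.

\begin{lemma}\label{lem:blocking}
\begin{enumerate}
\item Suppose that $|\Omega|=N$ and $K(\omega)=\emptyset$ for all $\omega\neq\omega_0$. Then $K$ is blocking iff $K(\omega_0)=\{1,\dots,s\}$.
\item For every blocking $K$ there is a simple blocking $K'$ with $K'(\omega)\subseteq K(\omega)$ for all $\omega$.
\end{enumerate}
\end{lemma}
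\begin{proof}
When $|\Omega|=N$, say that $\omega$ \emph{sees} $\omega'$ \emph{at} the unique position $i$ with $\omega^{(i)}=\omega'$. As $\omega$ ranges over $\Omega$, it sees $\omega_0$ at every position. In the situation of item~1, $K$ is therefore blocking iff $K(\omega_0)$ meets every $P_i$, that is, iff it contains every $j$.

For item~2, suppose first that $\Omega=\{\omega\}$. Then $K(\omega)\neq\emptyset$, and any one of its elements suffices because there is a wide position. Now let $|\Omega|=N$. If only one value of $K$ is nonempty, then $K$ is simple by item~1. Otherwise, pick $\omega_1\neq\omega_2$ with nonempty values. The positions at which $\omega$ sees $\omega_1$ and $\omega_2$ have a nonzero difference that does not depend on $\omega$. Since differences of narrow positions are distinct, at most one $\omega_*$ sees both at narrow positions.

If $\omega_*$ exists, choose $i$ and $j\in K(\omega_*^{(i)})\cap P_i$, and put $K'(\omega_*^{(i)})=\{j\}$. For each of $\omega_1,\omega_2$ that has no value yet, let $K'$ keep one element of its $K$-value. Let all other values be empty. The blocking condition holds for $\omega_*$ by the choice of $j$. It holds for every other $\omega$, because $\omega$ sees $\omega_1$ or $\omega_2$ at a wide position.
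\end{proof}

\begin{theorem}\label{thm:res-upper}
$\RES(q_\Phi)\leq_T\AVOID(\Phi)$.
\end{theorem}
\begin{proof}
We compute the resilience of each block. The matches of the fixed query $q_\Phi$, and hence $B$, $I_\omega$ and $F_\omega$, can be listed in polynomial time. It remains to decide the condition in case~2 of Lemma~\ref{lem:budget}. Enlarging the values of a blocking map keeps it blocking, and the resolutions $J_\omega$ are chosen independently. By Lemma~\ref{lem:blocking}, the condition therefore holds iff there is a simple blocking $K'$ such that every $(I_\omega,F_\omega)$ has a resolution avoiding $\{\varphi_j\mid j\in K'(\omega)\}$.

The number of maps $K'$ is bounded by a constant. The test for $\omega$ is trivial if $K'(\omega)$ is empty, is covered by Lemma~\ref{lem:single} if it has one element, and is an oracle call otherwise.
\end{proof}

\subsection{Lower Bound}

For the converse, we place the given instance at one point of the cycle and satisfy all patterns everywhere else.

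\begin{theorem}\label{thm:res-lower}
$\AVOID(\Phi)\leq_m\RES(q_\Phi)$.
\end{theorem}
\begin{proof}
Let $(I,F)$ be an instance. Let $I_\top$ consist of the double cell $(\bar c,c)$ and a copy of each pattern, with its variables replaced by elements that do not occur in $I$. Take an $N$-tuple $\omega$ of distinct elements, and let $D$ contain
\begin{itemize}
\item the facts of $I$, with label $(c,\omega,\bar c)$;
\item the facts of $I_\top$, with label $(c,\omega^{(i)},\bar c)$, for every $i\neq 0$;
\item the facts of $I_\top\cup\{R^+(\kappa,c),R^-(\kappa,c)\}$, with label $(c,\omega^{(i)},\kappa)$, for every $\kappa\in F$ and $i\in\ZN$.
\end{itemize}
Then $D$ is one block, and the class of every match lies in $F\cup\{\bar c\}$. For $\kappa\in F$, there is a match of class $\kappa$ that sends $\vec h$ to $\omega$ and the choice atoms to the free cell with key $\kappa$. The choice atoms have no other image in this class. Indeed, $I$ has only one double cell with key $\kappa$, and $I_\top$ has none, as its keys consist of $c$ and new elements.

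Thus $B=F_\omega=F$ and $I_\omega=I$. For $i\neq 0$, the database $I_{\omega^{(i)}}=I_\top$ has no free cell and satisfies every pattern. By case~2 of Lemma~\ref{lem:budget} and item~1 of Lemma~\ref{lem:blocking}, $\res(q_\Phi,D)\leq|F|$ iff some resolution of $(I,F)$ avoids $\Phi$.
\end{proof}

\section{Complexity of Avoidance}\label{sec:patterns}

Fix a counter machine $M$ with $r$ counters. We construct a pattern set $\Phi_M$ such that $\AVOID(\Phi_M)$ is equivalent to $\PSAT_M$.

Each Boolean variable $v$ will own a directed graph $\to_v$ whose edges are cells, and all these cells must take the same sign. If one of them is not free, then $v$ has a fixed value. If all are free, then $\to_v$ is a partial function. The value of $v$ reaches a clause only along a chain of implications, which follows a run of the program described next.

\paragraph{The Walker}
The \emph{walker} operates on a set equipped with an element $c$, a unary relation $\End$, and a binary relation $\to_o$ for each element $o$. It has registers $v,u_1,u_2,x,y,z_1,\dots,z_r$. The first three are its \emph{parameters} and never change. It is a finite directed graph of \emph{locations} in which every step carries one operation. An operation is one of the following:
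\begin{itemize}
\item an assignment to a non-parameter register of $c$, of the content of a register, or of an arbitrary element (written $?$);
\item a test $\End(\rho)$ or $\rho\to_o\rho'$, where $\rho,\rho'$ are registers and $o$ is a parameter.
\end{itemize}
We abbreviate the sequence $(y:={?};\ \rho\to_v y;\ \rho:=y)$ by $\mathit{fwd}(\rho)$, and the sequence $(y:={?};\ y\to_v\rho;\ \rho:=y)$ by $\mathit{bwd}(\rho)$. From its initial location $\ini$, the walker runs three phases.
\begin{enumerate}
\item Set $x:=c$, execute $\mathit{fwd}(x)$ any number of times, and test $x\to_v v$.
\item Set $x:=c$. Execute $(y:={?};\ x\to_v y;\ x\to_{u_1}y;\ x\to_{u_2}y;\ x:=y)$ any number of times. Then test $\End(x)$.
\item Set $z_1:=c$ and $z_i:=x$ for $i>1$, and follow the program of $M$. An increment of counter $i$ becomes $\mathit{bwd}(z_i)$. A test of counter $i$ becomes a choice between $\mathit{fwd}(z_i)$ for the positive branch and $\End(z_i)$ for the zero branch. The halting state becomes the location $\acc$.
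\end{enumerate}
The walker \emph{accepts} $(v,u_1,u_2)$ if some run with these parameters, and any initial contents of the other registers, leads from $\ini$ to $\acc$. A \emph{list of} $o$ is a path $c=x_0\to_o x_1\to_o\dots\to_o x_k$ with $\End(x_k)$. Its length is $k$.

\begin{lemma}\label{lem:walker}
Suppose that $\to_v$ is a partial function with at most $n$ pairs, undefined on $\End$. Then $v$ has at most one list. If the walker accepts $(v,u_1,u_2)$, then $v$ has a list $x_0,\dots,x_k$, and
\begin{enumerate}
\item $v\in\{x_1,\dots,x_k\}$;
\item this list is also a list of $u_1$ and of $u_2$;
\item $\spc_M(k)\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
From any element there is at most one $\to_v$-path to $\End$, which gives uniqueness. The second phase of an accepting run exhibits a common list of $v,u_1,u_2$. The first phase follows $\to_v$ from $c$ for at least one step and arrives at $v$, so $v\in\{x_1,\dots,x_k\}$.

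Define the \emph{height} of an element as the length of its $\to_v$-path to $\End$, if there is one. At the start of the simulation, $z_1,\dots,z_r$ have heights $k,0,\dots,0$. The operation $\mathit{bwd}$ raises a height by one. The operation $\mathit{fwd}$ succeeds only at positive height and lowers it by one, and the test $\End$ succeeds only at height zero. So the heights follow the run of $M$ on $k$, which must halt. The path from an element of height $t$ consists of $t$ distinct pairs, so all heights are at most $n$.
\end{proof}

\paragraph{The Patterns}
Let $\ell=r+6$, one more than the number of registers. A \emph{kind} is the symbol $\mathit{edge}$ or a pair $(p,\sigma)$ of a location and a sign. Besides $R^+$ and $R^-$, the schema has the unary relation $\End$, an $\ell$-ary relation $K_\alpha$ for each kind $\alpha$, and a ternary relation $\Cl_{\sigma_1\sigma_2\sigma_3}$ for each triple of signs. For a sign $\tau$ we abbreviate
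\begin{align*}
\Edge^\tau(o,x,y)&:=R^\tau(o,x,\dots,x,y)\wedge K_{\mathit{edge}}(o,x,\dots,x),\\
\Node^\tau_{p,\sigma}(\vec w)&:=R^\tau(\vec w,t,t')\wedge K_{(p,\sigma)}(\vec w,t),
\end{align*}
where $t,t'$ are new variables at each occurrence. Below, $\vec w=(v,u_1,u_2,x,y,z_1,\dots,z_r)$, so that registers double as variables.

\begin{definition}
The set $\Phi_M$ contains the following patterns, for all choices of the signs $\sigma,\tau,\sigma_1,\sigma_2,\sigma_3$.
\begin{itemize}
\item[(P1)] $K_\alpha(\vec x)\wedge K_\beta(\vec x)$, for distinct kinds $\alpha,\beta$.
\item[(P2)] $\End(x)\wedge\Edge^\tau(o,x,y)$.
\item[(P3)] $\Edge^+(o,x,y)\wedge\Edge^-(o,x',y')$.
\item[(P4)] $\Edge^\sigma(v,x',y')\wedge\Node^-_{\ini,\sigma}(\vec w)$.
\item[(P5)] For each step of the walker from $p$ to $p'$, the pattern $\Node^+_{p,\sigma}(\vec w)\wedge\Node^-_{p',\sigma}(\vec w')$, completed as follows. For an assignment, $\vec w'$ is $\vec w$ with the assigned entry replaced by $c$, by the source register, or by a new variable. For a test, $\vec w'=\vec w$, and we add the conjunct $\End(\rho)$ or $\Edge^\tau(o,\rho,\rho')$.
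\item[(P6)] The conjunction of $\Cl_{\sigma_1\sigma_2\sigma_3}(v_1,v_2,v_3)$ with
\[
\Node^+_{\acc,\sigma_1}(v_1,v_2,v_3,\dots),\quad \Node^+_{\acc,\sigma_2}(v_2,v_3,v_1,\dots),\quad \Node^+_{\acc,\sigma_3}(v_3,v_1,v_2,\dots),
\]
where the dots stand for new variables.
\end{itemize}
\end{definition}

No pattern has more than three signed atoms, so $\Phi_M$ is a pattern set.

\subsection{Upper Bound}

We must handle every instance, including those that bear no resemblance to an encoded formula.

\begin{theorem}\label{thm:avoid-upper}
$\AVOID(\Phi_M)\leq_T\PSAT_M$.
\end{theorem}
\begin{proof}
Let $(I,F)$ be an instance. A resolution keeps at least one fact of every cell. So if (P1) or (P2) has a match in $I$, no resolution avoids $\Phi_M$ and we reject. From now on, every key has at most one kind.

An \emph{edge cell} is a cell $(o,x,\dots,x,y)$ whose key has kind $\mathit{edge}$. Its \emph{owner} is $o$, and we write $x\to_o y$. No $\to_o$ is defined on $\End$. A \emph{node cell} is a cell $(\vec w,t,t')$ whose key has a kind $(p,\sigma)$. It has \emph{location} $p$, \emph{polarity} $\sigma$ and register contents $\vec w$, and its \emph{owner} is the first entry of $\vec w$. No cell is of both types, and the remaining cells play no role.

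\smallskip\noindent\emph{Edge cells.}
A resolution avoids (P3) iff, for every owner $o$ of an edge cell, the facts kept on its edge cells all have the same sign $\xi(o)$. If some edge cell of $o$ is not free, its facts are kept in every resolution. This dictates $\xi(o)$, and we reject if both signs are dictated. If all edge cells of $o$ are free, we call $o$ \emph{open}, and both values of $\xi(o)$ are possible. Resolving the edge cells subject to (P3) thus amounts to choosing $\xi$ on the open elements. Since a key has at most one free cell, $\to_o$ is a partial function for open $o$, and Lemma~\ref{lem:walker} applies to $o$ with $n=|I|$.

\smallskip\noindent\emph{Node cells.}
Draw an \emph{arc} from a node cell $\nu$ to a node cell $\nu'$ if they have the same polarity, $R^-(\nu')\in I$, and one step of the walker leads from the location and registers of $\nu$ to those of $\nu'$. Edge tests occur in (P5) with both signs. Hence a resolution avoids (P5) iff it does not keep both $R^+(\nu)$ and $R^-(\nu')$ for any arc $(\nu,\nu')$.

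A \emph{seed} is a node cell $\nu$ with location $\ini$ and $R^-(\nu)\in I$, whose owner $v$ has an edge cell. It is \emph{active} for $\xi$ if its polarity is $\xi(v)$. A resolution with signs $\xi$ avoids (P4) iff it deletes $R^-(\nu)$ for all active seeds $\nu$. Call a node cell $\nu$ \emph{stuck} if it is not free and $R^+(\nu)\in I$. Let $T(\xi)$ be the least set that contains the active seeds and contains the head of every arc whose tail is stuck or in $T(\xi)$.

We claim that some resolution with signs $\xi$ avoids $\Phi_M$ iff
\begin{itemize}
\item[(a)] all cells in $T(\xi)$ are free, and
\item[(b)] no match of (P6) in $I$ has each of its three node cells stuck or in $T(\xi)$.
\end{itemize}

\noindent($\Rightarrow$) The resolution keeps $R^+(\nu)$ for all stuck $\nu$. By induction on the definition of $T(\xi)$, it deletes $R^-(\nu)$ for every $\nu\in T(\xi)$, so that $\nu$ is free and $R^+(\nu)$ is kept. This gives (a), and (b) follows because (P6) is avoided.

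\noindent($\Leftarrow$) Delete $R^-(\nu)$ for $\nu\in T(\xi)$, and $R^+(\nu)$ for all other free node cells. Then $R^+(\nu)$ is kept exactly when $\nu$ is stuck or in $T(\xi)$. So (P4) and (P5) are avoided by the definition of $T(\xi)$, and (P6) by (b).

\smallskip\noindent\emph{Splitting the formula.}
Arcs preserve the polarity and the parameters. For a node cell $\nu$ with owner $v$ and polarity $\sigma$, the condition $\nu\in T(\xi)$ is therefore always true, always false, or equivalent to $\xi(v)=\sigma$ with $v$ open. Graph search tells us which case applies. In the third case, $\nu$ is reachable from a seed.

Consequently, (a) and (b) can be written in polynomial time as a CNF whose variables are the open elements. We reject if it has an empty clause. Condition (a) contributes unit clauses. Each match of (P6), sending $v_1,v_2,v_3$ to $a_1,a_2,a_3$ say, contributes at most one clause, with at most three literals. Suppose that this clause has a literal on $v$. The literal stems from a cell with location $\acc$ that is reachable from a seed. So the walker accepts a permutation of $(a_1,a_2,a_3)$ that starts with $v$.

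Call an open $v$ \emph{certified} if the walker accepts some triple starting with $v$, and group the certified elements by their unique list. All variables of a clause from (b) are certified. If $v$ and $v'$ occur in the same such clause, the list of $v$ is a list of $v'$ by item~2 of Lemma~\ref{lem:walker}, so they are in the same group. Elements that are not certified occur only in unit clauses, which we check directly. The rest of the CNF splits into one formula per group.

By items~1 and~3 of Lemma~\ref{lem:walker}, a group whose list has length $k$ has at most $k$ members, and $\spc_M(k)\leq|I|$. Its formula is thus decided by one call to $\PSAT_M$ with parameters $k$ and $n=|I|$.
\end{proof}

\subsection{Lower Bound}

To encode a formula, we give all variables the same path and make all their cells free.

\begin{theorem}\label{thm:avoid-lower}
$\PSAT_M\leq_m\AVOID(\Phi_M)$.
\end{theorem}
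\begin{proof}
Let $(k,n,\psi)$ be given. If $\spc_M(k)>n$, we output a fixed instance in which (P1) has a match. Otherwise $k\leq n$. We use the elements $0,\dots,n$, with $c=k$, and a new element $t_{p,\sigma}$ for each kind $(p,\sigma)$. The element $v<k$ stands for $X_v$, and the signs $+$ and $-$ stand for true and false. The database $I$ contains:
\begin{itemize}
\item $\End(0)$ and the double cell $(\bar c,c)$;
\item for $v<k$ and $1\leq i\leq n$, the double cell $(v,i,\dots,i,i-1)$, with its key in $K_{\mathit{edge}}$;
\item for each $(p,\sigma)$ and each $\vec w\in\{0,\dots,k-1\}^3\times\{0,\dots,n\}^{r+2}$, the double cell $(\vec w,t_{p,\sigma},0)$, with its key in $K_{(p,\sigma)}$;
\item for each clause of $\psi$, the fact $\Cl_{\sigma_1\sigma_2\sigma_3}(v_1,v_2,v_3)$, where the $i$-th literal is on $X_{v_i}$ and is false when $X_{v_i}$ has value $\sigma_i$.
\end{itemize}
Let $F$ consist of the keys in the second and third items. They are pairwise distinct and differ from $\bar c$, so $(I,F)$ is an instance of polynomial size. Every $v<k$ has the list $k,k-1,\dots,0$. As $\spc_M(k)\leq n$, the walker accepts every triple in $\{0,\dots,k-1\}^3$ by a run whose registers stay in $\{0,\dots,n\}$. We show that $\psi$ is satisfiable iff some resolution avoids $\Phi_M$.

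\noindent($\Rightarrow$) Let $\xi$ satisfy $\psi$. On the edge cells of $v$, keep the sign $\xi(v)$. On a node cell with owner $v$ and polarity $\sigma$, keep $R^+$ if $\sigma=\xi(v)$ and $R^-$ otherwise. Patterns (P1)--(P4) have no match by construction. Pattern (P5) has none because its two node cells have the same owner and polarity. A match of (P6) would give a clause falsified by $\xi$.

\noindent($\Leftarrow$) Take a resolution that avoids $\Phi_M$. By (P3), it defines a sign $\xi(v)$ for each $v<k$. Consider an accepting run for $(v,u_1,u_2)$. By (P4) and (P5), the resolution keeps $R^+$ on all node cells of polarity $\xi(v)$ along this run, including the last. If $\xi$ falsified a clause, its $\Cl$-fact and three such final cells would form a match of (P6).
\end{proof}

\section{Consequences}\label{sec:consequences}

We now choose $M$ in Theorem~\ref{thm:main}. The following lemma is a version of the theorem of \citet{Ladner75} in which the amount of padding is determined by a counter machine.

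\begin{lemma}\label{lem:ladner}
If $\Ptime\neq\NP$, then $\PSAT_M$ is \NP-intermediate for some counter machine $M$.
\end{lemma}

The proof is in the appendix. Together with Theorem~\ref{thm:main}, it refutes the dichotomy conjecture.

\begin{theorem}\label{thm:nodichotomy}
If $\Ptime\neq\NP$, then there is a CQ $q$ such that $\RES(q)$ is \NP-intermediate.
\end{theorem}

Under ETH, simple machines already give infinitely many different complexities.

\begin{theorem}
For every integer $d\geq 2$, there is a CQ $q$ such that $\RES(q)$ can be decided in time $2^{O(\log^d n)}$ on databases of size $n$, but not in time $2^{o(\log^d n)}$ unless ETH fails.
\end{theorem}
\begin{proof}
Let $M$ compute $t=\lceil k^{1/d}\rceil$, then compute $2^t$ by doubling, and halt. Then $\spc_M(k)=2^{\Theta(k^{1/d})}$. In the reduction from $\RES(q_M)$, every oracle call that passes the padding test has $O(\log^d n)$ variables and can be answered by exhaustive search. Conversely, a 3-CNF with $k$ variables and no repeated clauses reduces to a database of size $2^{O(k^{1/d})}$. An algorithm running in time $2^{o(\log^d n)}$ would decide its satisfiability in time $2^{o(k)}$.
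\end{proof}

One might still hope for finite certificates of tractability or of hardness, such as independent join paths. No effectively checkable family of certificates is complete for either property.

\begin{theorem}
If $\Ptime\neq\NP$, then neither $\{q\mid\RES(q)\in\Ptime\}$ nor $\{q\mid\RES(q)\text{ is \NP-hard}\}$ is recursively enumerable.
\end{theorem}
\begin{proof}
The set of counter machines $M_0$ that run forever when started with zero counters is not recursively enumerable \citep{Minsky67}. We reduce it to both sets.

Let $M_1$ ignore its input and run $M_0$ on separate counters. If $M_0$ runs forever, then $\PSAT_{M_1}$ is empty. Otherwise $\spc_{M_1}(k)=O(k)$, and $\PSAT_{M_1}$ is \NP-complete. So $\RES(q_{M_1})\in\Ptime$ iff $M_0$ runs forever.

Let $M_2$, on input $k$, simulate $k$ steps of $M_0$. It enters an infinite loop if $M_0$ halts in that time, and halts otherwise. If $M_0$ runs forever, then $\spc_{M_2}(k)=O(k)$. Otherwise $\spc_{M_2}(k)$ is finite for only finitely many $k$, and $\PSAT_{M_2}\in\Ptime$. So $\RES(q_{M_2})$ is \NP-hard iff $M_0$ runs forever.
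\end{proof}

Finally, we turn to cardinality repairs. For a fixed constraint, the \emph{repair problem} asks whether a database can be made to satisfy it by deleting at most a given number of facts.

\begin{corollary}
If $\Ptime\neq\NP$, then the repair problem is \NP-intermediate for some denial constraint without comparisons, for some equality-generating dependency, and for some full tuple-generating dependency.
\end{corollary}
\begin{proof}
Take $q$ from Theorem~\ref{thm:nodichotomy}. The repair problem for $\neg q$ is $\RES(q)$. For the dependencies, take $q\wedge U(z,z')\rightarrow z=z'$ and $q\wedge U(z)\rightarrow V(z)$, with new relations and variables. A repair must falsify $q$ or delete all $U$-facts for which the head fails. If there are $t$ such facts, its least cost is $\min(\res(q,D),t)$. This gives a reduction to $\RES(q)$, and adding $|D|$ such facts gives the converse.
\end{proof}

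\section{Related Work}\label{sec:related}

The closest results are the dichotomy for self-join-free CQs \citep{FGIM15} and the partial classifications and hardness criteria for self-joins \citep{FGIM20,MG23}. Theorem~\ref{thm:nodichotomy} shows that these cannot be completed to a dichotomy. Our cap atoms are related to the notion of domination in those papers, by which deleting one fact is always at least as good as deleting another. In $q_\Phi$, a signed fact is dominated in the central matches but not in the others, and this is what produces choices at no extra cost.

Under bag semantics, facts carry multiplicities. \citet{BSL24} express resilience in that setting as a valued constraint satisfaction problem, and derive a dichotomy for unions of incidence-acyclic CQs. \citet{AGMM25} study regular path queries. Our construction does not carry over to bags, since Lemma~\ref{lem:budget} needs each cap fact to cost exactly one. For repairs, dichotomies are known for deletions under functional dependencies \citep{LKR20} and for updates under unary ones \citep{KL26}.

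Earlier non-dichotomy theorems also enforce a rigid structure on which a computation can be checked. \citet{FV98} use inequalities or negation for this purpose, and \citet{LW17} use functional roles. None of these is available in a CQ. We obtain functionality from the budget instead, following the use of tight budgets by \citet{BBJ24}. Encoding a Boolean variable by two conflicting facts and satisfying unused conjuncts by dummy copies are standard devices. The narrow positions form a Sidon set. The proof of Lemma~\ref{lem:ladner} follows Impagliazzo's padding proof of Ladner's theorem, as presented by \citet{DF03} and \citet{AB09}.

\section{Conclusion}\label{sec:conclusion}

We have shown that resilience problems of single conjunctive queries realize every padding of satisfiability that a counter machine can define. Unless $\Ptime=\NP$, they therefore admit neither a dichotomy nor an effective classification, and the same holds for cardinality repairs under one denial constraint.

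Our queries have large arity and many self-joins, so dichotomies remain possible for restricted classes. The most natural case is that of relations of arity at most two, where the labels and keys used here cannot be stored in a single fact. It would also be interesting to find the least number of self-joins that yields an intermediate problem. Finally, our upper bound does not extend directly to causal responsibility, where one match has to survive and its cap facts can no longer be deleted.

\appendix
\section{Proofs for Section~\ref{sec:consequences}}

\begin{proof}[Proof of Lemma~\ref{lem:ladner}]
For a function $H$ on the positive integers, let $L_H$ be defined like $\PSAT_M$, with $k^{H(k)}$ in place of $\spc_M(k)$. We define $H$ so that it can be computed in logarithmic space, and then realize it by a counter machine.

\smallskip\noindent\emph{The function $H$.}
Fix a standard enumeration $T_1,T_2,\dots$ of Turing machines in which every machine occurs infinitely often. Say that $T_i$ \emph{fails} on a word $w$ if it does not correctly decide whether $w\in L_H$ within $i(|w|+2)^i$ steps. Let $m(k)$ be the largest $m\geq 1$ with $2^{2^{2^m}}\leq k$, or $0$ if there is none. Let $H(k)$ be the least $i\geq 1$ such that $i>m(k)$ or $T_i$ fails on no word of length at most $m(k)$.

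Membership of a word of length at most $m(k)$ in $L_H$ depends only on values $H(k')$ with $k'\leq m(k)<k$. So the recursion is well founded. With $m=m(k)$, each simulated run has at most $m(m+2)^m$ steps and needs space $2^{O(m\log m)}$, which is $O(\log k)$. Satisfiability of formulas of length at most $m$ is tested in space $O(m)$, and the recursive calls have arguments at most $\log k$. Hence $H(k)$ is computable in space $O(\log k)$.

\smallskip\noindent\emph{The machine $M$.}
A Turing machine using space $O(\log k)$ can be simulated by a counter machine whose counters stay polynomial in $k$, by storing the two halves of the tape as numbers \citep{FMR68}. Let $M$ compute $H(k)$ in this way, then compute $k^{H(k)}$ by repeated multiplication, and halt. For some constant $d$,
\[
k^{H(k)}\ \leq\ \spc_M(k)\ \leq\ d\cdot k^{d H(k)} .
\]
Both padding conditions can be tested in polynomial time. So $\PSAT_M$ and $L_H$ reduce to each other by testing the condition and adjusting $n$ polynomially. It suffices to show that $L_H$ is \NP-intermediate. It is clearly in \NP.

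\smallskip\noindent\emph{$L_H$ is not in \Ptime.}
Otherwise some $T_i$ fails on no word, so $H(k)\leq i$ for all $k$. Choosing $n=k^i$ then reduces 3-CNF satisfiability to $L_H$, and $\Ptime=\NP$. It follows that every $T_i$ fails on some word, and therefore $H(k)\to\infty$.

\smallskip\noindent\emph{$L_H$ is not \NP-hard.}
Suppose that 3-CNF satisfiability can be decided in time $t^e$ on inputs of length $t\geq 2$, using an oracle for $L_H$. A call $(k,n,\psi)$ with $k^{H(k)}>n$ can be answered directly. Every other call satisfies $k^{H(k)}\leq t^e$. Choose $k_0$ such that $H(k)\geq 8e$ for all $k\geq k_0$. Then $k\leq\max(k_0,t^{1/8})$.

After removing repeated clauses, $\psi$ has length $O(k^3\log k)$, which is at most $\sqrt t$ for large $t$. We answer the call by running the same algorithm on $\psi$, and treat inputs of bounded length by exhaustive search. The running time $f$ satisfies $f(t)\leq t^{e'}f(\sqrt t)$ for a constant $e'$ and all large $t$. Thus $f(t)=O(t^{2e'})$, and again $\Ptime=\NP$.
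\end{proof}

\end{document}
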